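\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
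\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Benign landscapes in discrete orbit recovery]{Benign likelihood landscapes in discrete orbit recovery: a classification for multi-reference alignment, and rotations at every noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A signal is observed in Gaussian noise after the action of a random element of a finite group. For two basic families of actions, we determine when the population log-likelihood is benign, meaning that it has no spurious local optima and only strict saddles.

For multi-reference alignment over an arbitrary finite group $G$, the high-noise landscape is benign for generic signals if and only if $G$ is cyclic of order $1,2,3,4,5$ or $7$. For cyclic shifts of $\R^d$, this settles the odd lengths $7\le d\le 51$ left open by Fan, Sun, Wang and Wu. The lengths $9$ and $11$ admit spurious optima, although they lie below the range found by those authors' computer search. The number of orbits of spurious optima can be exponential in $d$.

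For $K$-fold rotations of the plane, and more generally for multiplication by $K$th roots of unity on $\C^m$, the landscape is benign for every non-zero signal at every noise level. For $K\ge3$ this was known only at sufficiently low noise and, in the plane, at sufficiently high noise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a known finite group of orthogonal transformations of $\R^d$. Suppose that a signal $\theta_*\in\R^d$ is seen only through independent copies of
\begin{equation}\label{eq:model}
Y=g\theta_*+\sigma\eps,
\end{equation}
where $g$ is uniform on $G$ and $\eps\sim\N(0,\Id)$ is independent of $g$. This orbit recovery model is a simplified description of single-particle cryo-electron microscopy \cite{BBKPWW}. Its best-known instance is multi-reference alignment (MRA), where $G$ shifts the coordinates cyclically. The likelihood is maximized in practice by local methods such as expectation-maximization (EM), so one would like to know whether it has local optima away from the truth.

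Fan, Sun, Wang and Wu \cite{FSWW} proved that for small $\sigma$ it has none, whatever the group, and that for large $\sigma$ the answer depends on $G$. For MRA they established a benign high-noise landscape when $d\le5$, and they constructed spurious optima for even $d\ge6$ and odd $d\ge53$. They also reported, without proof, that a computer search finds spurious optima for odd $d\ge13$. For finite groups of planar rotations they established a benign landscape at high noise.

Two questions remain from that work: exactly which groups are benign at high noise, and what happens between the two extreme noise regimes. Later papers extended the high-noise expansion to general mixtures \cite{KB}, treated continuous groups and projections \cite{FLSWX}, and quantified the local convergence of EM \cite{BHB}. To our knowledge, the ranges above have not been improved. We answer the first question for MRA over all finite groups, and the second for planar rotations.

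\subsection{The orbit recovery model}

Up to a term that does not involve $\theta$, the negative log-likelihood of $n$ samples can be written as
\begin{equation}\label{eq:risk}
R_n(\theta)=\frac{\|\theta\|^2}{2\sigma^2}-\frac1n\sum_{i=1}^n\log\E_g\exp\Big(\frac{\langle\theta_*+\sigma\eps_i,\,g\theta\rangle}{\sigma^2}\Big)
\end{equation}
with independent standard Gaussian vectors $\eps_i$ \cite[Section 2.1]{FSWW}. The population risk is $R=\E R_n$. Its global minimizers are the points of the orbit $\O_{\theta_*}=\{g\theta_*:g\in G\}$, and any other local minimizer is called \emph{spurious}. We use the following terminology of \cite{FSWW}.

\begin{definition}
A smooth function is {\bf globally benign} if every critical point with positive semidefinite Hessian is a global minimizer and has positive definite Hessian. A property holds for {\bf generic} $\theta_*$ if it holds off the zero set of a non-zero analytic map.
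\end{definition}

By \emph{MRA over $G$} we mean the regular representation: the signal space is $\R^G$, and $(g\theta)(x)=\theta(g^{-1}x)$. Ordinary MRA is the case $G=\ZZ_d$. For every finite $G$, moments of order at most three determine a generic orbit in this model \cite{BBKPWW,EK}.

\subsection{Overview of results}\mbox{}

\medskip
\noindent{\bf Classification at high noise.} Theorem \ref{thm:class} states that MRA over $G$ is globally benign at high noise for generic $\theta_*$ if and only if
\[
G\in\cL=\{\ZZ_1,\ZZ_2,\ZZ_3,\ZZ_4,\ZZ_5,\ZZ_7\}.
\]
Every other finite group has an open set of signals for which $R$ has spurious minimizers at all large $\sigma$. These persist in $R_n$ with high probability once $n\gg\sigma^6$. The cases $\ZZ_d$ with $d\le5$, even $d\ge6$ and odd $d\ge53$ are due to \cite{FSWW}. The construction for even $d$ is related to an observation in \cite{BBMZS}.

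\medskip
\noindent{\bf Number of spurious minimizers.} The examples in \cite{FSWW} exhibit one spurious orbit. Theorem \ref{thm:many} gives at least $2^{\lfloor(d-6)/10\rfloor}-1$ spurious orbits for $\ZZ_d$, for every $d\ge16$.

\medskip
\noindent{\bf Rotations at every noise level.} Let $G$ consist of the multiplications by $K$th roots of unity on $\C^m$. Theorem \ref{thm:rot} states that $R$ is globally benign for every $K\ge3$, every $\theta_*\neq0$ and every $\sigma>0$. For $m=1$ this removes the noise hypothesis from \cite[Theorem 4.20]{FSWW}. The case $K=2$ is the symmetric two-component Gaussian mixture, which was understood at all noise levels in \cite{XHM,DTZ}. General mixtures with three or more components can have spurious optima \cite{JZBWJ}. Thus every finite subgroup of $\mathrm{SO}(2)$ is benign at all noise levels. The same statement is false in $\mathrm{SO}(3)$ (Remark \ref{rem:klein}).

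\medskip
\noindent{\bf Methods.} At high noise we start from the expansion of $R$ in \cite{FSWW}, and from its reduction to a function of Fourier phases for cyclic groups. We track components of sublevel sets instead of non-degenerate minimizers. These survive singular limits, which lets us use signals with very few active frequencies and lets us pass from a subgroup to the whole group. The classification then reduces to the cyclic groups and nine small groups. At arbitrary noise no expansion is available. There we prove a monotonicity property of the log-partition function of a regular polygon and carry it through Gaussian smoothing.

\medskip
\noindent{\bf What remains open.} We do not decide whether MRA over $\ZZ_4$, $\ZZ_5$ or $\ZZ_7$ is benign at intermediate noise. Nor do we decide this for the dihedral groups in the plane or for coordinate permutations in dimension at least three. Our negative results concern open sets of signals and make no claim about typical ones.

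\subsection{Implications for optimization}

Population EM is the iteration $\theta\mapsto\theta-\sigma^2\nabla R(\theta)$ \cite[Section 1.3]{FSWW}. Every spurious minimizer in Theorem \ref{thm:class} is therefore a fixed point of EM with unlimited data, even though the third moment identifies the orbit. For planar rotations we can describe the dynamics: at any noise level, EM converges to the orbit point nearest to its initialization, whenever that point is unique (Corollary \ref{cor:EM}).

\subsection{Notation}

We write $\E_g$ for the uniform average over $G$, $\|\cdot\|_\HS$ for the Euclidean norm of a tensor, and $\ZZ_d=\ZZ/d\ZZ$. Angles are taken modulo $2\pi$. Numbered results of \cite{FSWW} refer to its arXiv version.

\section{Preliminaries}

\subsection{Moments and the high-noise expansion}

Put
\[
T_\ell(\theta)=\E_g[(g\theta)^{\otimes\ell}],\qquad
P_\ell(\theta;\theta_*)=\|T_\ell(\theta)-T_\ell(\theta_*)\|_\HS^2,\qquad
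\cV(\theta_*)=\{\theta:P_1=P_2=0\}.
\]
By \cite[Lemmas 2.4 and 2.5]{FSWW}, each of $R$ and $R_n$ is the sum of a strictly convex quadratic in the $G$-fixed component of $\theta$ and the risk for the action on the orthogonal complement. On that complement $\E_g[g]=0$. Adding the same $G$-fixed vector to $\theta$ and $\theta_*$ affects neither the relation $\theta\in\cV(\theta_*)$ nor the value of $P_3$ when this relation holds. So we may discard the fixed component whenever convenient.

We need a locally uniform version of the expansion in \cite{FSWW}.

\begin{lemma}\label{lem:expansion}
Suppose $\E_g[g]=0$. Let $B\subset\R^d$ be a closed ball, let $\theta_*\in B$, and let $\sigma\ge1$.
\begin{enumerate}[(a)]
\item There are a polynomial $Q(\theta,\theta_*)$ vanishing for $\theta\in\cV(\theta_*)$ and a number $c_1(\theta_*,\sigma)$ such that, uniformly over $\theta,\theta_*\in B$,
\[
\sigma^6R(\theta)=c_1+\tfrac14\sigma^2P_2+\tfrac1{12}P_3+Q+O(\sigma^{-1}).
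\]
\item There are random variables $c_2$ and $\xi\ge0$, with $\E\xi\le C\sigma^3/\sqrt n$ and $C=C(B,G)$, such that for all $\theta\in B$,
\[
\sigma^6|R_n(\theta)-R(\theta)-c_2|\le\xi\,(\sigma\sqrt{P_2}+1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=1/\sigma$ and $\lambda=\log\E_g\exp\langle z^2\theta_*+z\eps,g\theta\rangle$. On compact sets, every partial derivative of $\lambda$ in $(z,\theta,\theta_*)$ is bounded by a polynomial in $\|\eps\|$. Hence $R$ is smooth in $(z,\theta,\theta_*)$, and its Taylor expansion in $z$ through order six has a uniform remainder $O(z^7)$. By \cite[Lemmas 4.7 and 4.9]{FSWW}, this expansion is $z^4S_2+z^6S_3$. Up to terms free of $\theta$, the formulas given there read
\[
S_2=\tfrac14P_2,\qquad S_3=\tfrac1{12}P_3+q(T_2(\theta)),\qquad q(T)=\tfrac12\|T\theta_*\|^2-\tfrac13\Tr T^3.
\]
This proves (a), with $Q=q(T_2(\theta))-q(T_2(\theta_*))$.

For (b), write $\lambda=\frac12z^2\langle\eps\eps^\top,T_2(\theta)\rangle+z^3\kappa$. The remainder $\kappa$ and its $\theta$-derivatives are polynomially bounded in $\|\eps\|$. Let $\Sigma=n^{-1}\sum_i\eps_i\eps_i^\top-\Id$, and let $\bar\kappa(\theta)$ be the sample average of $\kappa-\E\kappa$. The inequality holds with
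\[
c_2=-\tfrac12z^2\langle\Sigma,T_2(\theta_*)\rangle,\qquad
\xi=\sigma^3\Big(\|\Sigma\|_\HS+\sup_B|\bar\kappa|\Big).
\]
The supremum is at most a constant times the Sobolev norm of $\bar\kappa$ in $H^d(B)$. This norm and $\|\Sigma\|_\HS$ both have second moment $O(1/n)$.
\end{proof}

For MRA over $G$, regard $\R^G$ as the group algebra, with involution $\theta^\dagger(x)=\theta(x^{-1})$. Then $T_1(\theta)$ records $\sum_x\theta(x)$, and $T_2(\theta)$ records $\theta^\dagger\theta$. Polar decomposition in each simple factor of the algebra gives the standard description (compare \cite[Proposition 2.1]{ES})
\begin{equation}\label{eq:U}
\cV(\theta_*)=\cU\theta_*,\qquad
\cU=\Big\{u\in\R^G:\ u^\dagger u=1,\ \textstyle\sum_xu(x)=1\Big\}.
\end{equation}
Each $u\in\cU$ acts as an orthogonal map that is a linear combination of translations.

\subsection{Traps}

\begin{definition}
Let $f$ be continuous on a compact set. A {\bf trap of $f$ at level $c$} is a non-empty subset of $\{f\le c\}$ that is both open and closed in $\{f\le c\}$. A {\bf trap for the signal} $\theta_0$ is a $G$-invariant trap of $P_3(\cdot\,;\theta_0)$ on $\cV(\theta_0)$ that does not meet $\O_{\theta_0}$.
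\end{definition}

For example, the orbit of a strict local minimizer of $P_3$ on $\cV(\theta_0)$ is a trap for $\theta_0$, unless it equals $\O_{\theta_0}$. The next lemma is the familiar argument by which local minimizers persist under $\Gamma$-convergence \cite{KS}.

\begin{lemma}\label{lem:persist}
Let $Z\subset X$ be compact subsets of a Euclidean space, and let $\cK$ be a trap at level $c$ of a continuous function $f$ on $Z$. Let $\delta>0$ be smaller than the distance from $\cK$ to the rest of $\{f\le c\}$, and set $N=\{x\in X:\dist(x,\cK)\le\delta\}$. Suppose that $f_j$ are continuous functions on $X$ with these properties:
\begin{enumerate}[(i)]
\item If, along a subsequence, $x_j\to x$ and $f_j(x_j)$ is bounded above, then $x\in Z$ and $f(x)\le\liminf f_j(x_j)$.
\item Some sequence $x_j$ converges to a point of $\cK$ and has $\limsup f_j(x_j)\le c$.
\end{enumerate}
Then for all large $j$, every minimizer of $f_j$ over $N$ has $\dist(x,\cK)<\delta$. These minimizers form a trap of $f_j$ on $X$.
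\end{lemma}

\begin{proof}
Suppose that for infinitely many $j$ there is a minimizer $y_j$ at distance exactly $\delta$ from $\cK$. By (ii), $\limsup f_j(y_j)\le c$. By (i), a limit point $y$ lies in $Z$ and has $f(y)\le c$. This contradicts the choice of $\delta$. For the last claim, let $c_j=\min_Nf_j$. The set of minimizers is the intersection of $\{f_j\le c_j\}$ with the closed set $N$, and also with the open set $\{\dist(\cdot,\cK)<\delta\}$.
\end{proof}

If all the data are invariant under an orthogonal action of $G$, then so is the new trap. By taking $\delta$ small, we keep disjoint traps disjoint and away from any given finite set that they avoid.

\section{Landscape analysis for arbitrary noise}

Fix $K\ge3$ and $\zeta=e^{2\pi\ii/K}$. In this section $G=\{\zeta^k\Id:0\le k<K\}$ acts on $\C^m\cong\R^{2m}$.

\begin{theorem}\label{thm:rot}
For every $\theta_*\ne0$ and every $\sigma>0$, the risk $R$ is globally benign. More precisely, its Hessian is positive definite on $\O_{\theta_*}$. Every other critical point has the form $s\,e^{(2k+1)\pi\ii/K}\theta_*$ with $s\ge0$, and the Hessian there has a negative eigenvalue.
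\end{theorem}

\subsection{Monotonicity lemmas}

For $y=xe^{\ii t}\in\C$ in polar coordinates, let
\[
Z(x,t)=\sum_{k=0}^{K-1}e^{x\cos(t+2\pi k/K)},\qquad f(y)=\log Z(x,t).
\]
Let $\cC$ be the class of smooth functions $h$ on $\C$, with all derivatives of polynomial growth, that are invariant under $y\mapsto\zeta y$ and $y\mapsto\bar y$ and satisfy
\[
h_x>0\quad\text{for }x>0,\qquad\qquad h_t<0\quad\text{for }x>0,\ 0<t<\pi/K.
\]
This class is closed under dilations of the argument.

\begin{lemma}\label{lem:polygon}
The function $f$ is strictly convex, and both $f$ and $xf_x=\langle y,\nabla f(y)\rangle$ belong to $\cC$.
\end{lemma}

\begin{proof}
The derivatives of $f$ are cumulants of a law with full support on the $K$th roots of unity. They are therefore bounded, and $\nabla^2f\succ0$. Symmetry gives $\nabla f(0)=0$. Hence $f_x>0$ and $(xf_x)_x>0$ for $x>0$. It remains to prove $f_t<0$ and $f_{xt}<0$ for $x>0$ and $0<t<\pi/K$.

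For such $t$, the numbers $c_k=\cos(t+2\pi k/K)$ are distinct, and $c_0$ is the largest. They are the solutions of $C_K(c)=\cos Kt$, where $C_K$ is the Chebyshev polynomial, with leading coefficient $2^{K-1}$. Differentiating this equation in $t$ gives
\[
\frac{dc_k}{dt}=-\frac{K2^{1-K}\sin Kt}{\prod_{j\ne k}(c_k-c_j)}.
\]
Consequently
\begin{equation}\label{eq:ft}
-f_t=K2^{1-K}\sin(Kt)\cdot x\cdot\frac{e^{-xc_0}D(x)}{e^{-xc_0}Z(x,t)},\qquad
D(x)=\sum_k\frac{e^{xc_k}}{\prod_{j\ne k}(c_k-c_j)}.
\end{equation}
The Laplace transform of $D$ is $\prod_k(\lambda-c_k)^{-1}$, so $D$ is the convolution on $[0,\infty)$ of the functions $e^{xc_k}$. That is,
\[
e^{-xc_0}D(x)=\int_{\substack{s_1,\dots,s_{K-1}\ge0\\ s_1+\dots+s_{K-1}\le x}}
\exp\Big(-\sum_{k\ge1}(c_0-c_k)s_k\Big)\,ds .
\]
This is positive and increasing in $x$, while $e^{-xc_0}Z(x,t)$ is positive and decreasing in $x$. So the right side of the first identity in \eqref{eq:ft} is positive and has positive $x$-derivative.
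\end{proof}

\begin{lemma}\label{lem:smoothing}
Let $h\in\cC$ and $H(a)=\E h(a+\eps)$, where $\eps$ is standard Gaussian in $\R^2\cong\C$. Write $a=\rho e^{\ii\varphi}$ with $\rho>0$.
\begin{enumerate}[(a)]
\item We have $H_\varphi<0$ for $0<\varphi<\pi/K$. Moreover $H_{\varphi\varphi}<0$ at $\varphi=0$, and $H_{\varphi\varphi}>0$ at $\varphi=\pi/K$.
\item We have $H_\rho>0$ at $\varphi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Rotations commute with Gaussian convolution, so $H_\varphi=\E h_t(a+\eps)$. The function $h_t$ is odd and $2\pi/K$-periodic in $t$. Folding the integral onto one sector gives
\[
H_\varphi=\frac1{2\pi}\int_0^\infty\!\!\int_0^{\pi/K}h_t(x,t)\big[Z(x\rho,t-\varphi)-Z(x\rho,t+\varphi)\big]e^{-(x^2+\rho^2)/2}\,x\,dt\,dx .
\]
By Lemma \ref{lem:polygon}, $Z(x,t)$ is a strictly increasing function of $\cos Kt$ for each $x>0$. Since
\[
\cos K(t-\varphi)-\cos K(t+\varphi)=2\sin Kt\,\sin K\varphi,
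\]
the bracket is positive for $0<t,\varphi<\pi/K$. Its $\varphi$-derivative equals $-2Z_t(x\rho,t)>0$ at $\varphi=0$, and equals $2Z_t(x\rho,\pi/K-t)<0$ at $\varphi=\pi/K$. As $h_t<0$, all three claims follow.

(b) Let $Y=\omega(\rho+\eps)$, where $\omega$ is a uniformly random $K$th root of unity. Bayes' rule gives $\E[\omega\mid Y]=(\nabla f)(\rho Y)$. By the invariance of $h$,
\[
H_\rho=\E\langle\nabla h(\rho+\eps),1\rangle=\E\langle\nabla h(Y),\omega\rangle
=\E\langle\nabla h(Y),(\nabla f)(\rho Y)\rangle .
\]
Both $h$ and $f$ lie in $\cC$. So in the last inner product the two radial components are positive, and the two angular components have the same sign.
\end{proof}

\subsection{Global landscape}

\begin{proof}[Proof of Theorem \ref{thm:rot}]
Rescale so that $\sigma=1$, and let $r_*=\|\theta_*\|$. Write $\theta=ru$ with $r>0$ and $\|u\|=1$, and let $a=u^*\theta_*\in\C$ be the Hermitian inner product. Since $u^*\eps$ is standard Gaussian in $\R^2$, formula \eqref{eq:risk} gives
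\[
R(\theta)=\tfrac12r^2-\Psi(r,a)+\log K,\qquad \Psi(r,a)=\E f\big(r(a+\eps)\big).
\]
By Lemma \ref{lem:polygon}, Lemma \ref{lem:smoothing} applies both to $\Psi(r,\cdot)$ and to $H_r=\partial_r\Psi(r,\cdot)$. Also $\Psi(r,\cdot)$ is strictly convex and invariant under $a\mapsto\zeta a$, so its only critical point is $a=0$.

As in the two-component analyses \cite{XHM,DTZ}, we compare with the model whose true parameter is $\theta$ itself. In that model $a=r$ and $\theta$ is a critical point, so $H_r(r)=r$. Hence
\begin{equation}\label{eq:radial}
\partial_rR=H_r(r)-H_r(a).
\end{equation}
By Lemma \ref{lem:smoothing}(b), for real $a\ge0$ this vanishes only when $a=r$.

Suppose first that $\theta\notin\C\theta_*$. Then $\theta_*=au+b$ with $b\ne0$ and $u^*b=0$. Moving $u$ along the sphere in the direction $\lambda b$, for $\lambda\in\C$, changes $a$ at the rate $\bar\lambda\|b\|^2$. So a critical point must have $\nabla_a\Psi=0$, that is, $a=0$. But then \eqref{eq:radial} is non-zero. There are thus no critical points outside $\C\theta_*$.

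Next let $\theta=re^{\ii\varphi}\theta_*/r_*$, so that $a=r_*e^{-\ii\varphi}$. By Lemma \ref{lem:smoothing}(a) and symmetry, $\partial_\varphi R=0$ only if $\varphi$ is a multiple of $\pi/K$. At odd multiples $\partial_\varphi^2R<0$, so any critical point there has a negative Hessian eigenvalue. At even multiples, \eqref{eq:radial} forces $r=r_*$, and then $\theta\in\O_{\theta_*}$.

At $\theta_*$ we have $\partial_r^2R=H_{r_*}'(r_*)>0$ by \eqref{eq:radial}. We also have $\partial_\varphi^2R>0$ and, by evenness in $\varphi$, $\partial_r\partial_\varphi R=0$. Let $b$ be a unit vector with $b^*\theta_*=0$. Along the curve $\theta_*\cos\tau+r_*b\sin\tau$ we have $a=r_*\cos\tau$. The second derivative of $R$ at $\tau=0$ is then $r_*\partial_a\Psi(r_*,r_*)$, which is positive by Lemma \ref{lem:smoothing}(b). The Hessian has no mixed terms between $\C\theta_*$ and its orthogonal complement, because $R$ is unchanged when the complement is negated. So it is positive definite.

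Finally, at $\theta=0$ the Hessian is $\Id-\E\Cov_g[g^\top(\theta_*+\eps)]$. Since $\E_g[g]=0$, its trace is $2m-\E\|\theta_*+\eps\|^2=-r_*^2<0$.
\end{proof}

\begin{corollary}
For fixed $\theta_*\neq0$ and $\sigma>0$, the probability that $R_n$ is globally benign tends to one as $n\to\infty$.
\end{corollary}

\begin{proof}
By \cite[Lemmas 2.9 and 2.11]{FSWW}, with probability tending to one all critical points of $R_n$ lie in a fixed ball, and $R_n\to R$ in probability in $C^2$ on that ball. Take small congruent balls around the points of $\O_{\theta_*}$ on which $R$ is strongly convex. Outside them, $\max(\|\nabla R\|,-\lambda_{\min}(\nabla^2R))$ has a positive lower bound by compactness, and $R_n$ inherits such a bound. Inside each, $R_n$ is strongly convex with one minimizer. These minimizers form a single $G$-orbit, so they are all global minimizers of the coercive function $R_n$.
\end{proof}

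\begin{corollary}\label{cor:EM}
Let $m=1$, $\theta_*\ne0$ and $\sigma>0$. If $\theta^{(0)}$ has a unique nearest point in $\O_{\theta_*}$, then population EM started at $\theta^{(0)}$ converges to that point.
\end{corollary}

\begin{proof}
By symmetry and scaling, assume $\sigma=1$, $\theta_*>0$, and $0\le\arg\theta^{(0)}=\varphi_0<\pi/K$. The EM map is $\nabla\Lambda$, where $\Lambda=\frac12|\theta|^2-R$ is strictly convex and invariant under $G$ and conjugation. Let $\theta=re^{\ii\varphi}\neq0$ with $0\le\varphi\le\varphi_0$. Then $\Lambda_r>0$, and $\Lambda_\varphi\le0$ by Lemma \ref{lem:smoothing}(a). Convexity and conjugation symmetry give $\Im\nabla\Lambda(\theta)\ge0$. So $\nabla\Lambda(\theta)$ is non-zero, with argument in $[0,\varphi]$.

The iterates therefore stay in the sector $0\le\varphi\le\varphi_0$, and they are bounded by $\E|\theta_*+\eps|$. Since $\nabla^2R\preceq\Id$, each step lowers $R$ by at least half its squared length. Hence the steps tend to zero and all limit points are critical. The only critical points in the sector are $0$ and $\theta_*$, so the iterates converge to one of them. The limit is not $0$, because $\nabla\Lambda(\theta)=(1+\theta_*^2/2)\theta+o(|\theta|)$.
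\end{proof}

\section{Landscape analysis for high noise}

Throughout this section, $G$ acts on $\R^G$ by translation.

\begin{theorem}\label{thm:class}
Let $G$ be a finite group.
\begin{enumerate}[(a)]
\item Suppose $G$ is cyclic of order $1,2,3,4,5$ or $7$. For generic $\theta_*$ there is $\sigma_0(\theta_*)$ such that $R$ is globally benign for all $\sigma>\sigma_0(\theta_*)$.
\item For every other $G$, there are a non-empty open set $U\subset\R^G$ and constants $\sigma_0,\rho,C>0$ with the following property. For all $\theta_*\in U$ and $\sigma>\sigma_0$, the risk $R$ has a local minimizer at distance at least $\rho$ from $\O_{\theta_*}$. The same holds for $R_n$ with probability at least $1-C\sigma^3/\sqrt n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:many}
For $G=\ZZ_d$ with $d\ge16$, the set $U$ in Theorem \ref{thm:class}(b) can be chosen so that there are at least $2^{\lfloor(d-6)/10\rfloor}-1$ distinct orbits of such local minimizers.
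\end{theorem}

We first reduce the negative statements to finding traps. We then construct traps for abelian groups, treat $\ZZ_7$, and finish with general groups.

\subsection{From traps to local minimizers}

\begin{lemma}\label{lem:transfer}
Suppose that some signal $\theta_0\in\R^G$, not necessarily generic, has $J\ge1$ pairwise disjoint traps. Then the conclusion of Theorem \ref{thm:class}(b) holds on a neighborhood $U$ of $\theta_0$, with at least $J$ distinct orbits of local minimizers.
\end{lemma}

\begin{proof}
We work in the space of mean-zero signals. Let $X$ be a large closed ball around the origin. Let $\cK$ be one of the traps, and define $N$ as in Lemma \ref{lem:persist} with $\delta$ small.

Take any sequences $\theta_j\to\theta_0$, $\sigma_j\to\infty$ and $\xi_j\to0$, and let $R^{(j)}$ be the risk with parameters $(\theta_j,\sigma_j)$. Write $P_\ell$, $Q$ and $c_1$ for the quantities of Lemma \ref{lem:expansion} with these parameters. Consider
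\[
f_j=\sigma_j^6R^{(j)}-c_1+D_j,
\]
where $D_j$ is any continuous function with $|D_j|\le\xi_j(\sigma_j\sqrt{P_2}+1)$. Since $\xi\sigma\sqrt{P_2}\le\sigma^2P_2/8+2\xi^2$, Lemma \ref{lem:expansion}(a) gives
\[
f_j\ge\tfrac18\sigma_j^2P_2+\tfrac1{12}P_3+Q-o(1)
\]
uniformly on $X$. This verifies condition (i) of Lemma \ref{lem:persist}, with $Z=\cV(\theta_0)$ and $f=P_3(\cdot\,;\theta_0)/12$. For (ii), use \eqref{eq:U} to choose $u\in\cU$ with $u\theta_0\in\cK$, and set $x_j=u\theta_j$. Then $P_2=Q=0$ at $x_j$, so $f_j(x_j)\to f(u\theta_0)$. Thus for large $j$ the minimum of $f_j$ over $N$ is attained in the interior of $N$.

The sequences were arbitrary. Hence there are $U$, $\sigma_0$ and $\eta>0$ such that, for $\theta_*\in U$ and $\sigma>\sigma_0$, the function $\sigma^6R+D$ has a local minimizer in $N$ whenever $D$ is continuous and $|D|\le\eta(\sigma\sqrt{P_2}+1)$. Taking $D=0$ gives the claim for $R$. Lemma \ref{lem:expansion}(b) and Markov's inequality give it for $R_n$. For small $\delta$ and $U$, the $J$ sets $N$ are $G$-invariant, disjoint, and at a fixed positive distance from $\O_{\theta_*}$.
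\end{proof}

\subsection{Abelian groups and the phase function}\label{sec:abelian}

Let $G$ be abelian. Index its characters by an additive group isomorphic to $G$, and let $v_k(\theta)$ be the unitary Fourier coefficients. Fix $\theta_0$, put $s_k=|v_k(\theta_0)|^2$, and let $S=\{k\ne0:s_k>0\}$. The points of $\cV(\theta_0)$ are obtained by multiplying each $v_k(\theta_0)$, $k\in S$, by $e^{\ii t_k}$, where $t$ ranges over
\[
\TT_S=\{t\in(\R/2\pi\ZZ)^S:t_{-k}=-t_k\}.
\]
A \emph{triple} is a multiset $\Delta=(i,j,k)$ in $S$ with $i+j+k=0$, considered up to an overall sign. Its \emph{form} is $\ell_\Delta(t)=t_i+t_j+t_k$. The entries of $T_3$ in the Fourier basis are $v_iv_jv_k\mathbf 1\{i+j+k=0\}$. Therefore $P_3=12F$ on $\cV(\theta_0)$, where
\begin{equation}\label{eq:F}
F(t)=\sum_\Delta w_\Delta\big(1-\cos\ell_\Delta(t)\big),\qquad w_\Delta=m_\Delta s_is_js_k,
\end{equation}
and $m_\Delta>0$ is a combinatorial factor. When $|G|$ is odd, $m_\Delta$ equals $2$, $1$ or $1/3$ according as $\Delta$ has three, two or one distinct entries. For cyclic groups this is, up to a constant, the surrogate function of \cite[Theorem 4.28]{FSWW}. Every form $\ell_\Delta$ is $G$-invariant and vanishes on the orbit of $t=0$, which corresponds to $\O_{\theta_0}$.

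\subsubsection{Widely separated weights}

Choose a symmetric set $S$ of non-zero frequencies and exponents $x_k=x_{-k}$. Give the triple $(i,j,k)$ the \emph{height} $x_i+x_j+x_k$. Fix a threshold $\tau$ different from every height, call a triple \emph{heavy} if its height exceeds $\tau$, and put
\[
Z=\{t\in\TT_S:\ell_\Delta(t)=0\text{ for all heavy }\Delta\}.
\]

\begin{lemma}\label{lem:heavy}
Suppose $Z$ contains $J$ pairwise disjoint, non-empty, $G$-invariant subsets that are open and closed in $Z$ and avoid the orbit of $0$. Then for large $M$, a signal with $s_k=M^{x_k}$ on $S$ and $s_k=0$ elsewhere has $J$ disjoint traps. In particular, it has a trap if the form $\ell$ of some triple satisfies $2\ell=0$ on $Z$ and $\ell=\pi$ somewhere on $Z$.
\end{lemma}

\begin{proof}
Embed $\TT_S$ in $\C^S$. Apply Lemma \ref{lem:persist} with $X=\TT_S$, $f=0$, $c=0$, and the non-negative functions $M^{-\tau}F$ as $M\to\infty$. Heavy terms have coefficients tending to infinity, which gives (i). The other terms tend to zero uniformly, which gives (ii). For the last claim, use the set $\{t\in Z:\ell(t)=\pi\}$.
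\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $m=\lfloor(d-1)/5\rfloor$. Let $S$ consist of the odd integers with $|k|\le m$ and the non-zero even integers with $|k|\le2m$. These are distinct modulo $d$. Take $\tau=0$ and
\[
x_k=-k^2\quad(k\text{ odd}),\qquad x_k=\tfrac12k^2+1\quad(k\text{ even}).
\]
Every triple of even entries is heavy. In a triple with an odd entry, the integer sum has absolute value at most $5m<d$, so it is zero. Such a triple is $(i,j,-i-j)$ with $i,j$ odd, and its height is $1-(i-j)^2/2$. It is heavy exactly when $i=j$.

On $Z$ we thus have $t_{2j}=jt_2$ for $1\le j\le m$, and $2t_k=kt_2$ for odd $k\in S$. So for odd $k$ with $3\le k\le m$, the $G$-invariant quantity $\lambda_k=t_k-kt_1$ lies in $\{0,\pi\}$. Every pattern of values occurs on $Z$: set $t_k=\lambda_k$ for these $k$, and set the other phases to zero. The orbit of $0$ has the zero pattern. The number of indices $k$ is $\lfloor(m-1)/2\rfloor=\lfloor(d-6)/10\rfloor$. Now apply Lemma \ref{lem:heavy} to the non-zero patterns, followed by Lemma \ref{lem:transfer}.
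\end{proof}

\begin{lemma}\label{lem:gadgets}
Each of the following groups has a signal with a trap: $\ZZ_d$ for even $d\ge6$, $\ZZ_d$ for odd $d\ge13$, and $\ZZ_p\times\ZZ_p$ for $p\in\{5,7\}$.
\end{lemma}

\begin{proof}
We verify the last condition of Lemma \ref{lem:heavy} in each case.

\emph{Even $d\ge6$.} This is the example of \cite[Corollary 4.30(b)]{FSWW}. Let $S$ contain all non-zero frequencies. Put $x_{d/2}=-1$, put $x_k=0$ otherwise, and take $\tau=-1/2$. The heavy triples are those avoiding $d/2$. On $Z$, the triples $(1,k,-k-1)$ give $t_k=kt_1$ for $1\le k<d/2$. The triple $(d/2-1,d/2-1,2)$ then gives $dt_1=0$. So $\ell=t_1+t_{d/2-1}+t_{d/2}$ satisfies $2\ell=0$. The point whose only non-zero phase is $t_{d/2}=\pi$ lies in $Z$ and has $\ell=\pi$.

\emph{Odd $d\ge13$.} Take $S=\pm\{1,2,3,4,6\}$, $(x_1,x_2,x_3,x_4,x_6)=(1,3,0,-1,5)$ and $\tau=9/2$. The triples with integer sum zero are
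\[
\begin{array}{c|cccccc}
\Delta&(1,1,-2)&(2,2,-4)&(2,4,-6)&(3,3,-6)&(1,2,-3)&(1,3,-4)\\\hline
\text{height}&5&5&7&5&4&0
\end{array}
\]
For $d\ge17$ there are no others. For $d=13$ there are also $(1,6,6)$, of height $11$, and $(3,4,6)$, of height $4$. For $d=15$ there is also $(3,6,6)$, of height $10$. Put $\ell=t_1+t_2-t_3$. Then
\[
2\ell=(2t_1-t_2)+(2t_2-t_4)+(t_2+t_4-t_6)-(2t_3-t_6),
\]
which vanishes on $Z$. If $d\ne15$, the point whose only non-zero phases are $t_{\pm3}=\pi$ lies in $Z$ and has $\ell=\pi$. If $d=15$, use $t_{\pm1}=\pi$ instead.

\emph{$\ZZ_p\times\ZZ_p$.} Let $a,b$ be a basis and $c=a+b$. Take $S=\pm\{a,2a,b,2b,c,2c\}$, $\tau=-3/2$, and
\[
x_a=x_b=x_{2c}=-1,\qquad x_{2a}=x_{2b}=1,\qquad x_c=0.
\]
A triple either lies on one line through the origin or has one entry on each of the three lines. For $p=7$ the triples are $(k,k,-2k)$ for $k=a,b,c$, of height $-1$; $(2a,2b,-2c)$, of height $1$; and $(a,b,-c)$, of height $-2$. For $p=5$ there are also the triples $(2k,2k,k)$, of height $1$ for $k=a,b$ and of height $-2$ for $k=c$. With $\ell=t_a+t_b-t_c$,
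\[
2\ell=(2t_a-t_{2a})+(2t_b-t_{2b})-(2t_c-t_{2c})+(t_{2a}+t_{2b}-t_{2c}),
\]
which vanishes on $Z$. The point whose only non-zero phases are $t_{\pm c}=\pi$ lies in $Z$ and has $\ell=\pi$.
\end{proof}

\begin{remark}
In continuous MRA with bandlimit $L$, the third-moment problem is \eqref{eq:F} with integer frequencies $1\le|k|\le L$. Non-degenerate spurious minimizers of this problem are constructed for $L\ge30$ in \cite[Theorem 3.4]{FLSWX}. The second example above, with $x_k=-20$ on the unused frequencies, gives a trap in which $\ell$ is close to $\pi$. So spurious minimizers, possibly degenerate, exist for an open set of spectra as soon as $L\ge6$.
\end{remark}

\subsubsection{Orders nine and eleven}

Here we use a different mechanism. Four forms sum to zero, and each is held near $\pi/2$, as in a twisted state of a ring of four coupled oscillators \cite{WSG}. This state is degenerate on its own, and the remaining triples stabilize it. We use the formula
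\[
\nabla^2F[\delta,\delta]=\sum_\Delta w_\Delta\cos\ell_\Delta(t)\;\ell_\Delta(\delta)^2 .
\]

\begin{lemma}\label{lem:nine}
Each of $\ZZ_9$ and $\ZZ_3\times\ZZ_3$ has a signal with a trap.
\end{lemma}

\begin{proof}
Choose $e$ of order three and $k_1\notin\langle e\rangle$, and put $k_{i+1}=k_i+e$ with indices modulo $3$. For $\ZZ_9$ take $e=3$ and $k_1=1$. The non-zero frequencies are $\pm e$ and $\pm k_i$. Set $s_{k_i}=1$ and $s_e=5/2$, and define $a_i=t_e+t_{k_i}-t_{k_{i+1}}$, so that $a_1+a_2+a_3=3t_e$. Then $F=\mathrm{const}-W-W'$, where
\[
W=5\sum_i\cos a_i+\frac{125}{24}\cos(a_1+a_2+a_3)
\]
collects the triples containing $\pm e$.

For $\ZZ_9$ the other triples are $(1,1,7)$, $(4,4,1)$ and $(7,7,4)$. With $\psi=\sum_it_{k_i}-t_e$, they give
\[
W'=\sum_i\cos(a_i+\psi).
\]
For $\ZZ_3\times\ZZ_3$ they are $(k_1,k_2,k_3)$ and the three triples $(k_i,k_i,k_i)$. With $\psi=\sum_it_{k_i}$, they give
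\[
W'=2\cos\psi+\frac13\sum_i\cos(\psi+a_{i+1}-a_i).
\]
In both cases $t\mapsto(a_1,a_2,a_3,\psi)$ is a covering map of the four-dimensional torus.

Take $a_1=a_2=a_3=a$ with $\cos a=-1/10$. Take $\psi=-a$ in the first case and $\psi=0$ in the second. All the angles in $W'$ then vanish, and $\sin3a=-\frac{24}{25}\sin a$, so this is a critical point. Also $\cos3a=37/125$. Write a tangent vector as $\delta a=\mu(1,1,1)+v$ with $\sum_iv_i=0$. The Hessian of $-W$ is
\[
-\tfrac12(3\mu^2+\|v\|^2)+\tfrac{37}{24}\cdot9\mu^2=\tfrac{99}8\mu^2-\tfrac12\|v\|^2 .
\]
The Hessian of $-W'$ is $3(\mu+\delta\psi)^2+\|v\|^2$ in the first case and $3\,\delta\psi^2+\|v\|^2$ in the second. The sum is positive definite. Since $a\ne0$, this strict local minimizer is outside the orbit of $0$.
\end{proof}

\begin{lemma}\label{lem:eleven}
The group $\ZZ_{11}$ has a signal with a trap.
\end{lemma}

\begin{proof}
Set $s_1=1$ and $s_5=\eta>0$. The ten triples have the following forms and weights.
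\[
\begin{array}{ll|ll}
\text{form}&\text{weight}&\text{form}&\text{weight}\\\hline
a_1=2t_1-t_2&w_1=s_2&y=t_1+t_4-t_5&2s_4\eta\\
a_2=2t_2-t_4&w_2=s_2^2s_4&y+a_2+a_3=t_2+t_3-t_5&2s_2s_3\eta\\
a_3=t_3-t_1-t_2&w_3=2s_2s_3&y+a_4-b=-2t_3-t_5&s_3^2\eta\\
a_4=t_4-t_1-t_3&w_4=2s_3s_4&y+a_3-b=-t_2-t_4-t_5&2s_2s_4\eta\\
b=2t_4+t_3&s_3s_4^2&2t_5+t_1&\eta^2
\end{array}
\]
We have $a_1+a_2+a_3+a_4=0$, and $t\mapsto(a_1,a_2,a_3,b,y)$ is a covering map of the five-dimensional torus. Fix $\alpha\in\R^4$ with $\sum_i\alpha_i=0$, to be chosen below. We look for a critical point at which $a_i=\pi/2+\eta\alpha_i$.

\emph{Existence.} Regard
\[
\partial_{a_1}F=\partial_{a_2}F=\partial_{a_3}F=0,\qquad\partial_bF=0,\qquad\eta^{-1}\partial_yF=0
\]
as five equations, smooth in $\eta$, for the unknowns $(s_2,s_3,s_4,b,y)$. At $\eta=0$ the first four read $w_1=w_2=w_3=w_4$ and $s_3s_4^2\sin b=0$. They are solved by $(s_2,s_3,s_4)=(1,\frac12,1)$ and $b=0$, and then every $w_i$ equals $1$. The fifth equation becomes $\sin y+\frac94\cos y=0$. We take the solution
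\[
(\cos y,\sin y)=(4,-9)/\sqrt{97}.
\]
The Jacobian of the system at this solution is block triangular. In the variables $(\log s_2,\log s_3,\log s_4)$, its first block has rows $(1,-1,-1)$, $(2,-1,0)$ and $(1,0,-1)$, with determinant $-2$. The other two diagonal entries are $1/2$ and $\sqrt{97}/4$. By the implicit function theorem, the solution continues smoothly to small $\eta>0$.

\emph{Stability.} Along this family $w_i\cos a_i=-\eta\alpha_i+O(\eta^2)$. So the Hessian of $F$ is $\frac12\delta b^2+\eta H+O(\eta^2)$ for a fixed quadratic form $H$. It is positive definite for small $\eta>0$, provided that $H$ is positive definite on $\{\delta b=0\}$. On that subspace $H=-\sum_i\alpha_i\,\delta a_i^2+q/\sqrt{97}$, where
\[
q=8\,\delta y^2-4(\delta y+\delta a_2+\delta a_3)^2+\tfrac94(\delta y+\delta a_4)^2+18(\delta y+\delta a_3)^2 .
\]
Let $e_1=(1,1,-1,-1)$, $e_2=(1,-1,1,-1)$ and $e_3=(1,-1,-1,1)$, and write $\delta a=\sum_jz_je_j$. Completing the square in $\delta y$ gives
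\[
q=\frac{97}4\Big(\delta y-\frac{81z_1-63z_2+31z_3}{97}\Big)^2+\frac{324z_1^2+972z_2^2+172z_3^2}{97}+\sum_{j<k}q_{jk}z_jz_k
\]
for some numbers $q_{jk}$. On the other hand, if $\alpha=\sum_j\beta_je_j$, then
\[
\sum_i\alpha_i\,\delta a_i^2=8(\beta_1z_2z_3+\beta_2z_1z_3+\beta_3z_1z_2).
\]
We can therefore choose $\alpha$ to cancel the three terms $q_{jk}z_jz_k$ in $H$. What remains is positive definite. For small $\eta>0$ we obtain a strict local minimizer with $a_1$ close to $\pi/2$, and hence outside the orbit of $0$.
\end{proof}

\subsubsection{Order seven}

\begin{lemma}\label{lem:seven}
Let $G=\ZZ_7$, and suppose $s_k>0$ for all $k\ne0$. Every critical point of $F$ with positive semidefinite Hessian lies in the orbit of $0$.
\end{lemma}

\begin{proof}
There are four triples, with forms
\[
a_1=2t_1-t_2,\quad a_2=2t_2-t_4,\quad a_3=2t_4-t_1,\quad a_4=-t_1-t_2-t_4
\]
and weights $w_1=s_1^2s_2$, $w_2=s_2^2s_4$, $w_3=s_4^2s_1$, $w_4=2s_1s_2s_4$. The map $t\mapsto a$ is a covering of the torus $\{\sum_ia_i=0\}$, and its kernel is the orbit of $0$. At a critical point, the four numbers $w_i\sin a_i$ have a common value $\lambda$. If the Hessian is positive semidefinite, then varying $a_i$ and $a_j$ in opposite directions gives
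\begin{equation}\label{eq:pair}
w_i\cos a_i+w_j\cos a_j\ge0\qquad(i\ne j).
\end{equation}

If $\lambda=0$, then each $a_i$ is $0$ or $\pi$, and an even number of them equal $\pi$. By \eqref{eq:pair}, none does.

If $\lambda\ne0$, we may replace $t$ by $-t$ and assume $\lambda>0$. Represent each $a_i$ in $(0,\pi)$, so that $\sum_ia_i=2\pi$. Now \eqref{eq:pair} reads $\cot a_i+\cot a_j\ge0$, that is, $a_i+a_j\le\pi$. Applying this to complementary pairs forces equality for every pair. Hence each $a_i$ is $\pi/2$, and the four weights are equal. This is impossible, because $w_4^3=8w_1w_2w_3$.
\end{proof}

\subsection{General finite groups}

\begin{lemma}\label{lem:small}
Each of the following groups has a signal with a trap: $\ZZ_2\times\ZZ_2$, the quaternion group $Q_8$, the dihedral group of order $2p$ for an odd prime $p$, and the non-abelian group of order $21$.
\end{lemma}

\begin{proof}
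Except in the last case, $G$ has a non-trivial character $\chi:G\to\{\pm1\}$ and a real orthogonal representation $\varrho$ that does not contain $\chi$ and satisfies $\det\varrho=\chi$. For $\ZZ_2\times\ZZ_2$ and $Q_8$, take $\varrho$ to be the sum of the other two non-trivial sign characters. For a dihedral group, take its action on the plane.

Extend $\chi$ and $\varrho$ linearly to the group algebra. The function $u\mapsto\chi(u)\det\varrho(u)$ is continuous on $\cU$, takes values in $\{\pm1\}$, and equals $1$ on $G$. It equals $-1$ at the element $u=1-2\,\E_g[\chi(g)g]$ of $\cU$, for which $\chi(u)=-1$ and $\varrho(u)=\Id$. If $\theta_0$ is invertible in the group algebra, then $u\mapsto u\theta_0$ identifies $\cU$ with $\cV(\theta_0)$. The set where the function is $-1$ is then a trap for $\theta_0$, at the level $\max_{\cV(\theta_0)}P_3$.

The group of order $21$ acts on $\C^3$, with coordinates $z_1,z_2,z_4$, by the maps $z_k\mapsto e^{2\pi\ii k/7}z_k$ and by cyclic permutations of the coordinates. This action is irreducible over $\R$, so we may identify $\C^3$ isometrically with an invariant subspace of $\R^G$. On this subspace $T_1=0$, and $T_2(z)$ is a fixed multiple of $\|z\|^2\Id$. By \eqref{eq:U}, $\cV(z^0)$ is the sphere in $\C^3$ through $z^0$.

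Put $y_k=z_k^2\bar z_{2k}$. The invariant cubic forms are spanned by the real and imaginary parts of $z_1z_2z_4$ and $y_1+y_2+y_4$. The map $z\mapsto y$ is a seven-fold covering of the unit torus, and on that torus $y_1y_2y_4=z_1z_2z_4$. Choose $z^0$ on the torus so that its three values $y_k^0$ are distinct.

Suppose $z\in\cV(z^0)$ and $P_3(z;z^0)=0$. Then $\|z\|^2=3$ and $|z_1z_2z_4|=1$, so $z$ is on the torus by the arithmetic--geometric mean inequality. The $y_k$ have the same sum and product as the $y_k^0$. Being unimodular, they also have the same second elementary symmetric function, so they are a permutation of the $y_k^0$. Conversely, every such point of the torus has $P_3=0$. The zero set of $P_3$ on $\cV(z^0)$ thus has $6\cdot7=42$ points. The orbit has at most $21$, and the others form a trap at level zero.
\end{proof}

\begin{remark}\label{rem:klein}
On mean-zero signals, $\ZZ_2\times\ZZ_2$ acts as the group of diagonal sign matrices in $\mathrm{SO}(3)$. By the proof above and Lemma \ref{lem:transfer}, this action has spurious minimizers at high noise for \emph{every} signal with three non-zero coordinates.
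\end{remark}

\begin{lemma}\label{lem:subgroup}
If a subgroup $H\le G$ has a signal with a trap, then so does $G$.
\end{lemma}

\begin{proof}
Let $\theta_0\in\R^H$ have a trap $\cK_H\subset\cV_H(\theta_0)$. We may assume that $\theta_0$ has mean zero, and we extend it by zero to $G$. Let $E_0$ be the space of functions constant on the left cosets of $H$, and let $E_1=E_0^\perp$. Both spaces are $G$-invariant. The indicator $b_0$ of $H$ lies in $E_0$, and $\theta_0$ lies in $E_1$. We show that $Mb_0+\theta_0$ has a trap when $M$ is large.

Let $X=\cV(b_0+\theta_0)$, and write its points as $b+\eta$ with $b\in E_0$ and $\eta\in E_1$. The map $b+\eta\mapsto Mb+\eta$ commutes with $G$. By \eqref{eq:U}, it carries $X$ onto $\cV(Mb_0+\theta_0)$. Moreover
\begin{equation}\label{eq:graded}
P_3(Mb+\eta;\,Mb_0+\theta_0)=\sum_{j=0}^3M^{2j}A_j(b+\eta).
\end{equation}
Here $A_j$ is the squared norm of the component of $T_3(b+\eta)-T_3(b_0+\theta_0)$ that has exactly $j$ tensor factors in $E_0$. Let $Z\subset X$ be the common zero set of $A_1,A_2,A_3$. We claim that
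\begin{equation}\label{eq:Z}
Z=\bigcup_{g\in G}g\big(b_0+\cV_H(\theta_0)\big).
\end{equation}

Suppose $\eta\in\cV_H(\theta_0)$. Then $\eta=u\theta_0$ for some $u\in\cU$ supported on $H$, and $ub_0=b_0$, so $b_0+\eta\in X$. The vector $b_0$ is fixed by $H$. Hence the components of $T_3(b_0+\eta)$ with $j\ge1$ depend on $\eta$ only through its first two moments under $H$. This proves one inclusion in \eqref{eq:Z}.

Conversely, let $b+\eta=u(b_0+\theta_0)$ lie in $Z$. Then $\|b\|=\|b_0\|$ and $\eta^\dagger\eta=\theta_0^\dagger\theta_0$. The diagonal entries of the tensor defining $A_3$ give $\sum_xb(x)^3=|H|$. So the values $\beta_i$ of $b$ on the cosets satisfy $\sum_i\beta_i^2=\sum_i\beta_i^3=1$. Exactly one of them is $1$ and the rest are $0$, and after a translation $b=b_0$. The diagonal entries of the $E_0\otimes E_1\otimes E_1$ component now give
\[
\sum_{x\in H}\eta(x)^2=\|\theta_0\|^2=\|\eta\|^2.
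\]
Thus $\eta$ is supported on $H$. It has mean zero and $\eta^\dagger\eta=\theta_0^\dagger\theta_0$, so $\eta\in\cV_H(\theta_0)$. This proves \eqref{eq:Z}.

The sets in \eqref{eq:Z} are compact, and they are disjoint for distinct cosets $gH$. Distinct cosets also contribute to disjoint entries of $T_3(\eta)$. So on $b_0+\cV_H(\theta_0)$, the function $A_0$ equals the function $P_3(\eta;\theta_0)$ of the group $H$, divided by the index $[G:H]$. Therefore $G(b_0+\cK_H)$ is a trap of $A_0$ on $Z$, and it avoids the orbit of $b_0+\theta_0$. The functions \eqref{eq:graded} satisfy the conditions of Lemma \ref{lem:persist} as $M\to\infty$, with $f=A_0$. That lemma gives the required trap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
\emph{Part (a).} Orders at most five are covered by \cite[Corollary 4.30(a)]{FSWW}. For $\ZZ_7$ we use \cite[Theorem 4.27]{FSWW}. Let $\cV_0=\R^7$, and let $\cV_\ell$ be the set where $P_1=\dots=P_\ell=0$. For generic $\theta_*$, that theorem shows that $R$ is globally benign at high noise under three conditions:
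\begin{enumerate}[(1)]
\item $\cV_3=\O_{\theta_*}$.
\item For each $\ell\ge1$, the derivative of $(T_1,\dots,T_\ell)$ has constant rank on $\cV_\ell$.
\item For $\ell=1,2,3$, the Hessian of $P_\ell|_{\cV_{\ell-1}}$ has a negative eigenvalue at each critical point outside $\cV_\ell$.
\end{enumerate}
Assume that all $s_k$ with $k\ne0$ are positive. Condition (1), and condition (3) for $\ell=3$, follow from Lemma \ref{lem:seven}. For (2), the rank is $1$ on $\cV_1$ and $4$ on $\cV_2$. For $\ell\ge3$ it is constant because $\cV_\ell$ is a single orbit. Finally, $P_1$ is a convex quadratic, and on $\cV_1$ we have $P_2=\sum_{k\ne0}(|v_k|^2-s_k)^2$. A critical point of the latter outside $\cV_2$ has some $v_k=0$, and the Hessian is negative definite in that coordinate. This verifies (3).

\emph{Part (b).} Let $G\notin\cL$, and let $H$ be a minimal subgroup of $G$ that is not in $\cL$. By Lemmas \ref{lem:transfer} and \ref{lem:subgroup}, it suffices to show that $H$ has a signal with a trap. If $H$ is cyclic, this follows from Lemmas \ref{lem:gadgets}, \ref{lem:nine} and \ref{lem:eleven}.

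Otherwise $H$ is non-cyclic and all its proper subgroups are cyclic. By the theorem of Miller and Moreno \cite{MM}, such a group is $\ZZ_p\times\ZZ_p$, or $Q_8$, or
\[
\langle a,b\mid a^p=b^{q^k}=1,\ b^{-1}ab=a^r\rangle,
\]
where $p\ne q$ are primes, $r\not\equiv1$ and $r^q\equiv1\pmod p$. All proper subgroups of $H$ lie in $\cL$, so $p\le7$. In the third case, if $k\ge2$, then $\langle a,b^q\rangle$ is a proper cyclic subgroup whose order has two prime factors. No group in $\cL$ has this property, so $k=1$. Since $q$ divides $p-1$, the pair $(p,q)$ is $(3,2)$, $(5,2)$, $(7,2)$ or $(7,3)$.

Thus $H$ is $\ZZ_p\times\ZZ_p$ with $p\in\{2,3,5,7\}$, or $Q_8$, or dihedral of order $6$, $10$ or $14$, or non-abelian of order $21$. Lemmas \ref{lem:gadgets}, \ref{lem:nine} and \ref{lem:small} cover these nine groups.
\end{proof}

\end{document}
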